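# A SHORT PROOF OF THE POINCARÉ INEQUALITY FOR GIBBS MEASURES UNDER THE DOBRUSHIN UNIQUENESS CONDITION

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short elementary proof of Wu's sharp spectral gap estimate for Gibbs measures on general spin spaces. It rests on a triangle inequality and on the fact that a convex sequence tending to zero cannot increase. The moment assumption of the original theorem is not needed. The same triangle inequality also yields Wu's extension of Liggett's $M-\varepsilon$ theorem and his transportation inequality.

**1. Introduction.** Let $\mu$ be a probability measure on $E^T$, where $E$ is a space of spins and $T$ is a finite set of sites. Write $\mu_i$ for the conditional law of the spin at $i$ given the others, and $\mu(f,f)$, $\mu_i(f,f)$ for the variance and the conditional variance of $f$. Wu [16, Theorem 2.1] proved, under a second moment assumption, that

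$$(1-r_{\rm sp}(C))\,\mu(f,f)\le \mathbb E^\mu\sum_{i\in T}\mu_i(f,f), \tag{1.1}$$

where $r_{\rm sp}(C)$ is the spectral radius of Dobrushin's interdependence matrix. For independent spins this is the Efron–Stein inequality. A Gaussian example in [16] shows that the constant is also sharp for dependent spins. Our aim is to prove (1.1), in its full generality, by the simplest means we can. We first review the available arguments.

Wu commutes the Glauber generator with a difference operator and deduces a Lipschitz bound for its resolvent. He passes to the semigroup by the exponential formula, and concludes with a spectral lemma quoted from earlier work.

A shorter route can be assembled from other sources. One builds a weighted metric from $C$, as in Hayes [8] and Dyer, Goldberg and Jerrum [5]. Path coupling [2] then shows that the random scan Gibbs sampler contracts the associated Wasserstein distance. For finite $E$, Chen's argument [3] finishes at once by looking at an eigenfunction. For general $E$ there may be no eigenfunction to look at. One then calls on Ollivier [14] or on Hairer, Stuart and Vollmer [7, Proposition 2.8 and Lemma 2.9], whose proofs go through the spectral theorem. The recent Bochner method (see Leake and Li [12] and the references there) takes ergodicity and two-site spectral gaps as hypotheses, and both would still have to be derived from $C$.

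The proof below keeps the principle behind [3, 7, 14, 16], namely that symmetry turns a Lipschitz bound into an $L^2$ bound. But it works directly with the operator $A=\sum_i\mu_i$ and with the single numerical sequence $\|A^kf\|^2$. It needs no semigroup or resolvent, no weighted metric or Perron–Frobenius theorem, no coupled chain or Kantorovich duality, and no spectral theorem. Finite, continuous and unbounded spins are treated together.

The ingredients are classical. Step 1 is Dobrushin's one-site estimate [4], in the form used by Föllmer [6]. The pairing of $f$ with $A^{2k}f$ in Step 2 appears in [7], where the argument is credited to F.-Y. Wang. Step 3 is an additive form of the Cauchy–Schwarz argument of Krein and Lax for symmetrizable operators [11]. What we contribute is the observation that these few lines already make a complete proof, with no integrability assumption.

Section 2 contains the theorem and its proof. Sections 3 and 4, on which that proof does not depend, treat the two other general theorems of [16].

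**2. Poincaré inequality for Gibbs measures.** We work in the two settings of [16]. In the first, $(E,d)$ is a complete separable metric space with its Borel field. In the second, $E$ is any measurable space on which the trivial metric $d(u,v)=1_{u\ne v}$ is jointly measurable. We put $n=|T|\ge1$ and give $E^T$ the metric $\sum_j d(x_j,y_j)$.

2.1. *Interdependence and Lipschitz coefficients.* For each $i$, fix a regular conditional law $\mu_i(dz|x)$ of $x_i$ given the other spins; it does not depend on $x_i$. Let $x^{i,z}$ be $x$ with its $i$th spin replaced by $z$, and set

$$\mu_if(x)=\int_E f(x^{i,z})\,\mu_i(dz|x).$$

Being a conditional expectation, $\mu_i$ is an orthogonal projection of $L^2(\mu)$. The norm and inner product of that space are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

Let $W_1(\nu,\nu')$ be the infimum of $\int d\,\mathrm d\pi$ over the couplings $\pi$ of $\nu$ and $\nu'$. Define

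$$c_{ij}=\sup\frac{W_1(\mu_i(\cdot|x),\mu_i(\cdot|y))}{d(x_j,y_j)},\qquad \delta_j(f)=\sup\frac{|f(x)-f(y)|}{d(x_j,y_j)},$$

both suprema being over the pairs $x,y$ that differ exactly at $j$. The Dobrushin matrix $C=(c_{ij})$ is assumed to have finite entries. Its diagonal is zero.

We regard $\delta(f)=(\delta_j(f))_{j\in T}$ as a row vector, compare vectors entrywise, and write $e_i$ for the $i$th unit row vector. Let $\mathrm{Lip}_b$ be the space of bounded measurable $f$ with $\delta(f)$ finite. Changing one spin at a time gives

$$|f(x)-f(y)|\le\sum_j\delta_j(f)\,d(x_j,y_j). \tag{2.1}$$

2.2. *The spectral gap estimate.*

THEOREM 2.1. *If $r_{\rm sp}(C)<1$, then*

$$(1-r_{\rm sp}(C))\,\mu(f,f)\le\mathbb E^\mu\sum_{i\in T}\mu_i(f,f)\qquad\forall f\in L^2(\mu).$$

*Equivalently, the Glauber generator $\sum_i(\mu_i-I)$ has spectral gap at least $1-r_{\rm sp}(C)$.*

REMARK 2.2. This is Theorem 2.1 of [16] without its hypothesis $\int d(x_i,y_i)^2\mu(dx)<\infty$. Suppose that $E$ is a Riemannian manifold and that $\lambda_0\,\mu_i(f,f)\le\mu_i(|\nabla_if|^2)$ for all $i$ and all $f\in C_b^1$. Substitution gives the gradient Poincaré inequality with constant $\lambda_0(1-r_{\rm sp}(C))$, which is Theorem 2.2 of [16].

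2.3. *Proof of Theorem* 2.1. Let $A=\sum_i\mu_i$, a bounded symmetric operator. Then

$$\mathbb E^\mu\sum_i\mu_i(f,f)=n\|f\|^2-\langle f,Af\rangle .$$

Variances ignore constants, so it suffices to prove, for each $\rho>n-1+r_{\rm sp}(C)$, that

$$\|Af\|\le\rho\|f\|\qquad\text{whenever }\mu(f)=0. \tag{2.2}$$

By density we may assume that $f$ belongs to $\mathrm{Lip}_b$ and vanishes outside a bounded set. (Such functions are dense in $L^2(\mu)$. For the trivial metric they are all the bounded measurable functions. In the Polish case $\mu$ is regular, and $(1-m\,\mathrm{dist}(\cdot,K))^+\to1_K$ for closed bounded $K$. An approximation is centered by subtracting a small multiple of one fixed such function of mean $1$.)

*Step* 1. Let $g\in\mathrm{Lip}_b$, and let $x,y$ differ only at a site $j\ne i$. By (2.1),

$$|g(x^{i,z})-g(y^{i,z'})|\le\delta_j(g)\,d(x_j,y_j)+\delta_i(g)\,d(z,z').$$

Integrate against any coupling of $\mu_i(dz|x)$ and $\mu_i(dz'|y)$, and take the infimum. Together with the fact that $\mu_ig$ does not depend on $x_i$, this gives

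$$\delta_j(\mu_ig)\le\delta_j(g)+\delta_i(g)\,c_{ij}\quad(j\ne i),\qquad\delta_i(\mu_ig)=0. \tag{2.3}$$

Summing over $i$, we get

$$\delta(Ag)\le\delta(g)M,\qquad M:=(n-1)I+C.$$

*Step* 2. Put $f_k=(A/\rho)^kf$. The matrix $M$ has nonnegative entries, and its eigenvalues have modulus less than $\rho$. Hence $\delta(f_k)\le\delta(f)(M/\rho)^k\to0$. Fix $o\in E^T$. Using the symmetry of $A$, then $\mu(f)=0$, then (2.1), we obtain

$$\|f_k\|^2=\langle f,f_{2k}\rangle=\langle f,f_{2k}-f_{2k}(o)\rangle\le\sum_j\delta_j(f_{2k})\int|f(x)|\,d(x_j,o_j)\,\mu(dx)\longrightarrow0 .$$

The integrals are finite because $f$ is bounded with bounded support.

*Step* 3. By symmetry again,

$$\|f_{k+1}\|^2=\langle f_k,f_{k+2}\rangle\le\tfrac12\big(\|f_k\|^2+\|f_{k+2}\|^2\big).$$

So the sequence $\|f_k\|^2$ is convex. If its first increment were positive, all later increments would be at least as large, contradicting Step 2. Thus $\|f_1\|\le\|f_0\|$, which is (2.2). $\square$

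**3. The generalized $M-\varepsilon$ theorem.** Working with $A$ instead of the generator also removes the resolvents from Wu's extension [16, Theorem 3.1] of Liggett's theorem [13].

For $S\subset T$, let $J_S(x,dz)$ be a bounded nonnegative kernel from $E^T$ to $E^S$, and let $x^{S,z}$ be $x$ with $x_S$ replaced by $z$. Consider

$$\mathcal Lf(x)=\sum_S\int[f(x^{S,z})-f(x)]\,J_S(x,dz).$$

Assume that there are finite constants $c_S(j)\ge0$ such that, for $x=y$ off $j$ and $g\in\mathrm{Lip}_b(E^S)$,

$$\Big|\int g\,\mathrm dJ_S(x,\cdot)-\int g\,\mathrm dJ_S(y,\cdot)\Big|\le c_S(j)\,d(x_j,y_j)\sum_{i\in S}\delta_i(g). \tag{3.1}$$

Taking $g=1$ shows that $m_S=J_S(x,E^S)$ does not depend on $x$.

THEOREM 3.1. *Let $\eta=\min_i\sum_{S\ni i}m_S$, and let $\widetilde C$ have entries $\tilde c_{ij}=\sum_{S\ni i}c_S(j)$. Then*

$$\delta(e^{t\mathcal L}f)\le\delta(f)\,e^{-t(\eta I-\widetilde C)}\qquad\forall t\ge0,\ f\in\mathrm{Lip}_b .$$

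PROOF. Put $A_Sf(x)=\int f(x^{S,z})J_S(x,dz)$, $A=\sum_SA_S$ and $m=\sum_Sm_S$, so that $\mathcal L=A-mI$. In $A_Sf(x)-A_Sf(y)$, change first the integrand and then the kernel. By (3.1),

$$\delta_j(A_Sf)\le 1_{j\notin S}\,m_S\,\delta_j(f)+c_S(j)\sum_{i\in S}\delta_i(f).$$

Hence $\delta(Af)\le\delta(f)\big((m-\eta)I+\widetilde C\big)$, and this matrix has nonnegative entries. Now apply the bound term by term in the uniformly convergent series $e^{t\mathcal L}f=e^{-mt}\sum_k t^kA^kf/k!$. $\square$

**4. Transportation inequality $T_1$.** We return to the setting of Section 2. By Bobkov and Götze [1], the inequality $T_1$ with constant $K$ for a probability measure $\nu$ has the dual form

$$\nu\big(e^{g-\nu(g)}\big)\le e^{K\|g\|_{\rm Lip}^2/2}\qquad\text{for all bounded measurable Lipschitz } g. \tag{4.1}$$

We work with this form. By Hoeffding's lemma it always holds on $E$ with $K=(\operatorname{diam}E)^2/4$ when the diameter is finite.

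THEOREM 4.1. *Suppose that $r_{\rm sp}(C)<1$, and that $\mu_i(\cdot|x)$ satisfies* (4.1) *for each $i$ and $\mu$-almost every $x$. Let $D=(I-C)^{-1}=\sum_kC^k$. Then every measurable $F$ with $\delta(F)$ finite is integrable, and*

$$\mathbb E^\mu e^{F-\mu(F)}\le e^{KV/2},\qquad V:=\sum_j\big(\delta(F)D\big)_j^2 .$$

REMARK 4.2. If $\|C\|_1:=\max_j\sum_ic_{ij}<1$ and $\max_i\delta_i(F)\le\alpha$, then $V\le n\alpha^2/(1-\|C\|_1)^2$. This gives Theorem 4.3 of [16] in its dual form. That theorem assumes $T_1$ for the one-site marginals of all conditional laws on blocks, whereas we need it only for the $\mu_i$. Bounds in terms of $\delta(F)D$ go back to Külske [10]; see also [9]. The proof below replaces the martingale of those papers by successive one-site updates, an idea close to the analysis of the Gibbs sampler in [15].

PROOF OF THEOREM 4.1. *Step* 1. Suppose that $F$ is bounded. Set $F_0=F$ and $F_{k+1}=\mu_{i_k}F_k$, where $i_k$ is a site at which $\delta(F_k)$ attains its maximum $t_k$. Then (2.3) reads

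$$\delta(F_{k+1})\le\delta(F_k)-t_k\,e_{i_k}(I-C).$$

Multiplying on the right by the nonnegative matrix $D$ and telescoping, we get $\sum_kt_ke_{i_k}\le\delta(F)D$. Therefore $\sum_kt_k^2\le V$, and in particular $t_k\to0$.

By (2.1), $F_k(x)-F_k(y)\to0$ for all $x,y$. The $F_k$ are uniformly bounded and have mean $\mu(F)$, so integration in $y$ shows that $F_k\to\mu(F)$ pointwise. Moreover, (4.1) gives

$$\mu(e^{F_k})=\mu\big(\mu_{i_k}e^{F_k}\big)\le e^{Kt_k^2/2}\,\mu(e^{F_{k+1}}).$$

Iterating and using dominated convergence, we obtain $\mu(e^F)\le e^{KV/2}e^{\mu(F)}$.

*Step* 2. For general $F$, let $G_m=(F\wedge m)\vee(-m)$, so that $\delta(G_m)\le\delta(F)$. Step 1 applied to $\pm G_m$ gives $\mu(e^{|G_m-\mu(G_m)|})\le2e^{KV/2}$. Restricting this integral to a set $\{|F|\le R\}$ of positive measure shows that the means $\mu(G_m)$ are bounded. Hence $\sup_m\mu(e^{|G_m|})<\infty$, so $F$ is integrable and $\mu(G_m)\to\mu(F)$. Fatou's lemma completes the proof. $\square$
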